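# A direct proof of Newman's criterion for almost-everywhere stable synchronisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Newman gave necessary and sufficient conditions for a locally stable random dynamical system with memoryless noise to synchronise almost all of its trajectories. His proof rests on invariant random measures and on Le Jan's theorem about their atoms and basins. We prove the full theorem, in discrete and continuous time and on the same non-compact spaces, with neither ingredient. They are replaced by the time average of one elementary inequality.

## 1. The theorem

We work in the setting of Newman [N]. Time is $\mathbb T=\mathbb Z$ or $\mathbb R$. The noise is a probability space $(\Omega,\mathcal F,\mathbb P)$ with a measure-preserving group $(\theta^t)_{t\in\mathbb T}$ and sub-$\sigma$-algebras $\mathcal F_s^t$. These increase with the interval $[s,t]$ and satisfy $(\theta^r)^{-1}\mathcal F_s^t=\mathcal F_{s+r}^{t+r}$. For each $t$, the past $\mathcal F_{-\infty}^t$ and the future $\mathcal F_t^\infty$ that they generate are independent.

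The state space $(X,d)$ is a separable metric space that is a Borel subset of its completion. The random dynamical system consists of continuous maps $\varphi_t=\varphi(t,\omega)\colon X\to X$, for $t\ge0$, with

$$\varphi(0,\omega)=\mathrm{id},\qquad \varphi(s+t,\omega)=\varphi(s,\theta^t\omega)\circ\varphi(t,\omega).$$

Each $\varphi_tx$ is $\mathcal F_0^t$-measurable, and each trajectory $t\mapsto\varphi_tx$ is right-continuous. In particular, $\varphi$ is jointly measurable in $(t,\omega,x)$. For a pair $z=(x,y)$, write $\varphi_tz=(\varphi_tx,\varphi_ty)$.

Fix an ergodic stationary probability measure $\rho$ for the Markov process $(\varphi_tx)$. Equivalently, $\Theta^t(\omega,x)=(\theta^t\omega,\varphi(t,\omega)x)$ is an ergodic measure-preserving semigroup for $\mathbb P\otimes\rho$ on $\mathcal F_0^\infty\otimes\mathcal B(X)$. This standard equivalence is part of the setup of [N]; see also [Ki, Chapter I]. A subset of $X$ is *full* if it contains a Borel set of $\rho$-measure $1$.

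We use the following terms.

- A set $U$ *contracts* under $\omega$ if $\operatorname{diam}\varphi(t,\omega)U\to0$ as $t\to\infty$. It is *$\sigma$-contracting* if it is the union of an increasing sequence of contracting open sets.
- The system is *stable with respect to $\rho$* if, with positive probability, some open set meeting $\operatorname{supp}\rho$ contracts. This is formally the weakest of the three equivalent definitions in [N].
- A point or pair $z$ *can reach* an open set $W$ if $\mathbb P(\exists t:\varphi_tz\in W)>0$. By right-continuity, rational times suffice. So this is equivalent to $\mathbb P(\varphi_tz\in W)>0$ for some deterministic $t$.
- $A_\rho$ is the set of *$\rho$-transitive* points: the points of $\operatorname{supp}\rho$ that can reach every open set of positive measure.
- $\mathfrak C_p$ is the set of pairs that can reach $B_\varepsilon(p)\times B_\varepsilon(p)$ for every $\varepsilon>0$.
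- $\mathfrak C_{A_\rho}$ is the set of pairs that can reach every open set containing $\{(p,p):p\in A_\rho\}$. Thus $\mathfrak C_p\subset\mathfrak C_{A_\rho}$ for $p\in A_\rho$.
- A *full-length rectangle* is a product $A_1\times A_2$ of Borel sets with $\rho(A_1)>0$ and $\rho(A_2)=1$.

**Theorem** (Newman [N]). *Suppose that $\varphi$ is stable with respect to $\rho$. The following are equivalent.*

**(i)** *There is a non-$\rho$-null set $R\subset X$ such that $\mathfrak C_p$ contains a full-length rectangle for each $p\in R$.*

**(ii)** *$\mathfrak C_{A_\rho}$ contains a full-length rectangle.*

**(iii)** *$\varphi$ is $\rho$-almost everywhere stably synchronising: for almost every $\omega$, some full open set is $\sigma$-contracting under $\omega$.*

**(iv)** *There is a full set $A\subset\operatorname{supp}\rho$ such that, for all $x,y\in A$, the following holds almost surely: for every open $U$ with $\rho(U)>0$ there is a time $t$ with $\varphi_tx,\varphi_ty\in U$.*

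## 2. Previous work and what is new

The only earlier proof I know in this generality is Newman's, which I describe as it appears in the 2015 preprint. The substantial implication is (ii)⇒(iii). An accessibility argument, adapted from Homburg [H], shows that the pairs in the rectangle synchronise with positive probability. Passing from positive probability to probability one then takes three steps.

1. Construct the past-measurable invariant random measure $\mu_\omega$ associated with $\rho$, using [KS, Theorem 4.2.9] extended beyond Polish spaces, and show that it is ergodic.
2. Apply a generalisation of Le Jan's theorem [LJ]: $\mu_\omega$ is uniform on a fixed finite number $n$ of points, each attracting an open set of $\rho$-measure $1/n$.
3. Show that $\mathbb E[\mu_\omega\otimes\mu_\omega]$ is stationary for the motion of pairs. Then use Poincaré recurrence and the mass of the diagonal to force $n=1$.

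Related criteria do not cover the theorem. Those of Baxendale [B], Newman [N′], Malicet [M, Proposition 4.18] and Gelfert–Salcedo [GS, Proposition 1.1] require a compact state space. Those of Flandoli–Gess–Scheutzow [FGS] and Gess–Gvalani–Hu [GGH] allow non-compact spaces, but they assume strong mixing or the existence of an attractor, and they give synchronisation in probability.

**What is new** is a proof in which steps 1–3 are all replaced by Lemma 2 below. Choose compact subsets of the two sides of the rectangle whose measures add up to more than $1$. The ergodic theorem for *single* trajectories forces a pair to spend a positive fraction of its time in their product. On that product, its chance of synchronising is bounded below.

The proof uses no random measure, no pullback limit and no stationary measure on $X\times X$. It assumes no lemma of [N]. It also shows that (ii) can be weakened to a rectangle with $\rho(A_1)+\rho(A_2)>1$.

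Lemma 1 is a condensed form of the Homburg–Newman accessibility argument. Combining lower semicontinuity with Lévy's zero–one law is a familiar device on compact spaces; see [E] for a recent use in random polynomial dynamics. The contribution here is to see that the rectangle hypothesis supplies enough compactness and recurrence for this device to work on a non-compact space.

## 3. Proof

### Standard facts

We use three textbook theorems (see, for example, [Ka]).

**Inner regularity.** The measure of a Borel set $B\subset X$ is the supremum of the measures of its compact subsets. This holds in every Polish space, and $B$ is Borel in the completion of $X$.

**Lévy's zero–one law.** If $S\in\mathcal F_0^\infty$, then $\mathbb P(S\mid\mathcal F_0^t)\to\mathbf 1_S$ in $L^1$ as $t\to\infty$.

**Birkhoff's ergodic theorem.** For each Borel set $B$, there is a full set of points $x$ for which

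$$\lim_{n\to\infty}\frac1n\int_0^n\mathbf 1_B(\varphi_tx)\,dt=\rho(B)\qquad\text{almost surely.}\tag{1}$$

In discrete time, $\int_0^n dt$ means $\sum_{t=0}^{n-1}$. In either case, (1) is Birkhoff's theorem for the map $\Theta^1$ and the function $\int_0^1\mathbf 1_B(\varphi_tx)\,dt$. The limit is constant because it is invariant under every $\Theta^s$.

Fix a countable base $\mathcal U$ of $X$ that is closed under finite unions. Let $D$ be the full set of points $x\in\operatorname{supp}\rho$ satisfying (1) for all $B\in\mathcal U$. The trajectory of a point of $D$ almost surely visits every open set of positive measure at arbitrarily large times. In particular, $D\subset A_\rho$.

### The probability of synchronising

Define

$$S(x,y)=\{\omega:\text{some open set containing both $x$ and $y$ contracts under }\omega\},$$

$$h(x,y)=\mathbb P\big(S(x,y)\big).$$

For $U\in\mathcal U$, the event $E_U=\{U\text{ contracts}\}$ lies in $\mathcal F_0^\infty$, because $\sup_{t\ge n}\operatorname{diam}\varphi_tU$ can be computed using rational times and a countable dense subset of $U$. Subsets of contracting sets contract, so

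$$\{(\omega,z):\omega\in S(z)\}=\bigcup_{U\in\mathcal U}E_U\times(U\times U).$$

This set is $\mathcal F_0^\infty\otimes\mathcal B(X^2)$-measurable, and its section at each $\omega$ is open. By Fatou's lemma, **$h$ is lower semicontinuous**.

Next, for every pair $z$ and time $t$,

$$h(\varphi_tz)\le\mathbb P\big(S(z)\mid\mathcal F_0^t\big)\qquad\text{almost surely.}\tag{2}$$

Indeed, if an open set $U$ contracts under $\theta^t\omega$, then the open set $\varphi(t,\omega)^{-1}U$ contracts under $\omega$. Hence $S(z)$ contains the event $\{\theta^t\omega\in S(\varphi_tz)\}$. The conditional probability of this event is $h(\varphi_tz)$. This is because $\varphi_tz$ is $\mathcal F_0^t$-measurable, while $\theta^t\omega$, as a random element of $(\Omega,\mathcal F_0^\infty)$, has law $\mathbb P$ and is independent of $\mathcal F_0^t$.

### Positive probability

**Lemma 1.** *If $\varphi$ is stable with respect to $\rho$, then $h>0$ on $\mathfrak C_{A_\rho}$.*

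*Proof.* The set $G=\{h>0\}$ is open. Taking expectations in (2) shows that every pair that can reach $G$ belongs to $G$.

By stability and the countability of $\mathcal U$, some $V\in\mathcal U$ has $\rho(V)>0$ and $\mathbb P(E_V)>0$. Thus $V\times V\subset G$. Each $p\in A_\rho$ can reach $V$, so $(p,p)\in G$. By definition, then, every pair in $\mathfrak C_{A_\rho}$ can reach $G$, and so belongs to $G$. ∎

### Probability one

**Lemma 2.** *Suppose that $h>0$ on $A_1\times A_2$, where $A_1,A_2$ are Borel and $\rho(A_1)+\rho(A_2)>1$. Then $h=1$ on $A\times A$ for some full set $A$.*

*Proof.* Choose compact sets $K_i\subset A_i$ with

$$c:=\rho(K_1)+\rho(K_2)-1>0.$$

Being lower semicontinuous, $h$ has a minimum $\delta>0$ on $K_1\times K_2$. Therefore

$$\mathbf 1_{K_1}(u)+\mathbf 1_{K_2}(v)-1\le\delta^{-1}h(u,v)\qquad\text{for all }u,v\in X,\tag{3}$$

since the left side is $1$ on $K_1\times K_2$ and at most $0$ elsewhere.

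Let $A$ be the full set of points satisfying (1) for both $K_1$ and $K_2$. Fix $x,y\in A$ and put $S=S(x,y)$. By (3) and (2),

$$g(t):=\mathbb E\Big[\mathbf 1_{S^c}\big(\mathbf 1_{K_1}(\varphi_tx)+\mathbf 1_{K_2}(\varphi_ty)-1\big)\Big]\le\delta^{-1}\,\mathbb E\Big[\mathbf 1_{S^c}\,\mathbb P(S\mid\mathcal F_0^t)\Big].$$

The right side tends to $0$ by Lévy's law, so the bounded function $g$ has $\limsup_{t\to\infty}g(t)\le0$. On the other hand, (1), Fubini's theorem and bounded convergence give

$$\frac1n\int_0^n g(t)\,dt\longrightarrow c\,\mathbb P(S^c).$$

Hence $\mathbb P(S^c)=0$. ∎

### Proof of the theorem

**(i)⇒(ii).** The set $R$ meets the full set $A_\rho$ at some point $p$, and $\mathfrak C_p\subset\mathfrak C_{A_\rho}$.

**(ii)⇒(iii).** By Lemmas 1 and 2, there is a point $x$ with $h(x,y)=1$ for $\rho$-almost every $y$. Let

$$W(\omega)=\{y:\omega\in S(x,y)\}.$$

By Fubini's theorem, $\rho(W(\omega))=1$ almost surely. The set $W(\omega)$ is the union of the countably many $U\in\mathcal U$ that contain $x$ and contract under $\omega$. These sets share the point $x$, so every finite union of them contracts, by the triangle inequality. Thus $W(\omega)$ is open and $\sigma$-contracting.

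**(iii)⇒(iv).** Any two points of a $\sigma$-contracting set lie in a common contracting open set. So Fubini's theorem gives $h=1$ almost everywhere for $\rho\otimes\rho$. We can therefore choose $x_0\in D$ such that

$$A=\{x\in\operatorname{supp}\rho:h(x_0,x)=1\}$$

is full. Let $x,y\in A$. Almost surely, both $d(\varphi_tx,\varphi_tx_0)$ and $d(\varphi_ty,\varphi_tx_0)$ tend to $0$, and $\varphi_tx_0$ visits every open set of positive measure at arbitrarily large times.

Fix such an $\omega$ and an open set $U$ with $\rho(U)>0$. Choose $p\in\operatorname{supp}\rho$ and $\varepsilon>0$ with $B_{2\varepsilon}(p)\subset U$. At any sufficiently late visit of $\varphi_tx_0$ to $B_\varepsilon(p)$, both $\varphi_tx$ and $\varphi_ty$ lie in $U$.

**(iv)⇒(i).** Shrink $A$ to a Borel set of measure $1$. Then $A\times A\subset\mathfrak C_p$ for every $p\in\operatorname{supp}\rho$, so we may take $R=\operatorname{supp}\rho$. ∎

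## 4. A by-product

The implication (ii)⇒(iii) used the size of the rectangle only through Lemma 2. Under the stability hypothesis, (i)–(iv) are therefore also equivalent to:

**(ii′)** *$\mathfrak C_{A_\rho}$ contains a Borel rectangle $A_1\times A_2$ with $\rho(A_1)+\rho(A_2)>1$.*

The inequality must be strict. In discrete time, let $\varphi_1$ swap the two points of $X=\{0,1\}$, and let $\rho$ be uniform. Then $\rho$ is ergodic, and the system is stable because singletons are open. The rectangle $\{0\}\times\{0\}$ lies in $\mathfrak C_{A_\rho}$, and the measures of its sides add up to $1$. But the two trajectories never approach each other, so (iii) fails.
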